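\documentclass[aps,prl,fleqn,twocolumn,floatfix]{revtex4}

\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{A Sum Rule for the Azimuthal Asymmetry of Direct Photons
in High Energy Nuclear Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The negative $v_2$ of photons from jet-plasma interactions has so far been
computed in models of the fireball, and its size depends strongly on the
model. We show that the fireball can be eliminated. In leading-logarithmic
kinetic theory, with coupled quark and gluon cascades, elastic energy loss
and conversions, an exact sum rule ties the photons emitted into each
direction to the quarks missing from it. It holds event by event, for any
geometry, temperature and flow. It fixes every harmonic of jet-medium photons
to be $-Rv_k^q/(1-R)$, where $R$ and $v_k^q$ are the suppression factor and
the harmonic of the quarks. The error is bounded by a few percent of the
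spread among the harmonics of the individual contributions. For all hard
direct photons together, the result is multiplied by $1-1/R_\gamma$, where
$R_\gamma$ is their yield divided by the yield without a plasma. Their
asymmetry is therefore small wherever their yield is unmodified, however
bright the jet-medium source is.
\end{abstract}

\maketitle

Nuclear collisions at the Relativistic Heavy Ion Collider (RHIC) and the Large
Hadron Collider (LHC) produce a quark gluon plasma that is nearly opaque to
fast partons and transparent to photons. A jet crossing it leaves two records.
Its energy loss depletes the hadron spectrum at large transverse momentum
$p_T$, and the same interactions make it radiate photons which escape
undisturbed.

These jet-medium photons come from the conversion of a fast quark by Compton
scattering or annihilation \cite{FMS}, and from induced bremsstrahlung
\cite{Zakharov,TGJM}. A recent simulation attributes to them about 30\% of the
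direct photons at intermediate $p_T$ \cite{Yazdi}. They are hard to identify
in the spectrum, where they compete with photons from primary hard scatterings
and with fragmentation photons \cite{Owens}, the latter being themselves
quenched \cite{Arleo}.

Turbide, Gale and Fries proposed to use the azimuthal asymmetry instead
\cite{TGF}. A longer path yields more photons, so jet-medium photons should
have a negative elliptic coefficient $v_2$. For a longitudinally expanding
fireball they found a net direct photon $v_2$ of $-3\%$ to $-5\%$. With
transverse flow and Woods-Saxon profiles, the jet-medium $v_2$ shrank to about
$-2\%$, and the net signal essentially vanished above 4 GeV/$c$ \cite{TGFH}.
That study stressed the great sensitivity of $v_2$ to the initial conditions.
Later work added flavor conversions \cite{LiuFries}, elastic energy loss and
three-dimensional hydrodynamics \cite{Qin}, and new emission rates are being
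developed \cite{Monnai}. To our knowledge, every existing prediction for the
size of the asymmetry is tied to a particular fireball. Meanwhile PHENIX finds
a direct photon $v_2$ consistent with zero above 8--10 GeV/$c$, and positive
below \cite{PHENIX}. It has been unclear whether the null result reflects the
geometry, an accident, or the absence of jet-medium photons.

Let us fix the notation. For a midrapidity yield $Y(\phi)$, a bar denotes the
average over the azimuth $\phi$ and over any class of events. The harmonics of
$Y$ are
\begin{equation}
  v_k[Y]=\overline{Y\cos k(\phi-\Psi_k)}\,\big/\,\overline{Y},
  \qquad k\ge1,
\end{equation}
where $\Psi_k$ is the event plane of the bulk matter. We write $R$ and $v_k^q$
for the suppression factor and the harmonics of the quarks leaving the plasma.
Each flavor is weighted essentially by its squared charge; the precise weights
appear in Eq.~(\ref{eq:U}).

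In this Letter we show that the jet-medium photons and the sum of all hard
direct photons obey
\begin{align}
  v_k^{\rm jm}&\simeq-\frac{R\,v_k^q}{1-R},
  \label{eq:main1}\\
  v_k^{\gamma}&\simeq-\left(1-\frac1{R_\gamma}\right)\frac{R\,v_k^q}{1-R}.
  \label{eq:main2}
\end{align}
Here $R_\gamma$ is the hard photon yield divided by its value for the same
nuclei without a plasma. The corrections are given in Eqs.~(\ref{eq:bound})
and (\ref{eq:total}). No path length, temperature, transport coefficient or
coupling constant appears.

The starting point is the thick-target argument of x-ray physics
\cite{Kramers}, in which radiation is counted per unit of energy lost instead
of per unit length. We combine it with the moment description of quenching on
a steep spectrum \cite{BDMS}. Absorbed jets have been treated as an
anisotropic source of hadrons in Ref.~\cite{JiaLacey}, and a link between
photon and hadron suppression through fragmentation was anticipated in
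Ref.~\cite{TGFH}. The obstacle for jet-medium photons is that conversion and
bremsstrahlung depend differently on temperature and flow. We remove it by
pairing conversion with elastic loss and bremsstrahlung with radiative loss.
The two pairs turn out to give almost the same number of photons per quark
removed.

We now go through the sources in turn. Primary photons are isotropic. So are
the jets at birth, although their production points may be distributed in any
way. As in Refs.~\cite{TGF,TGFH,Qin}, the partons then move on straight lines,
obey linear rate equations, and emit photons collinearly. We work to first
order in $\alpha$ and use the high-energy, leading-logarithmic form of all
rates. The index $q$ runs over the six light quarks and antiquarks, so that
$\sum_qe_q^2=4/3$, and $C_F=4/3$, $C_A=3$. Thermal photons are not part of the
hard yield considered here.

A parton $j$ of energy $E$ produces partons $i$ of energy $zE$ by induced
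splitting at the rate $d\Gamma/dz=aK_{ij}(z)$. With $w=z(1-z)$, the kernels
are \cite{AMY,MTS}
\begin{align}
  K_{qq}(z)&=C_F\frac{1+z^2}{1-z}\sqrt{\frac{C_Az+C_F(1-z)^2}{w}},
  \nonumber\\
  K_{qg}(z)&=\frac{1-2w}{2}\sqrt{\frac{C_F-C_Aw}{w}},
  \label{eq:kernels}\\
  K_{gg}(z)&=2C_A^{3/2}(1-w)^{5/2}w^{-3/2},
  \nonumber
\end{align}
and $K_{gq}(z)=K_{qq}(1-z)$. The kernel $K_{qg}$ refers to one quark species.
Photon bremsstrahlung follows from $K_{gq}$ by setting $C_A=0$ and replacing
the vertex factor $\alpha_sC_F$ by $\alpha e_q^2$:
\begin{equation}
  \frac{d\Gamma_\gamma}{dz}=\frac{\alpha e_q^2}{\alpha_s}\,aK_\gamma,\quad
  K_\gamma=[1+(1-z)^2]\sqrt{\frac{C_F}{w}}.
\end{equation}
The medium enters only through the common factor
$a=(\alpha_s/2\pi)[\hat q_0\,(n\cdot u)/E]^{1/2}$. Here $\hat q_0$ is the
broadening coefficient divided by the Casimir of the probe, $u^\mu$ is the
flow velocity, and $n^\mu=p^\mu/E$.

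Binary collisions produce a drag and conversions \cite{Bjorken,GMT}. With
$\ell\sim\ln(E/\alpha_sT)$ the large logarithm, a quark has
\begin{align}
  -\frac{1}{E}\frac{dE}{dt}&=\frac{C_F\alpha_sm_D^2\,\ell}{4E}\equiv b,
  \nonumber\\
  \Gamma_{q\to g}&=\frac{C_F\alpha_sm_\infty^2\,\ell}{4E}.
\end{align}
The drag on a gluon is $9b/4$. The other conversion rates are
$\Gamma_{g\to q}=\frac38\Gamma_{q\to g}$ for each species and
$\Gamma_{q\to\gamma}=(\alpha e_q^2/\alpha_sC_F)\Gamma_{q\to g}$. For three
equally populated flavors, the Debye mass and the asymptotic quark mass are
$m_D^2=12g^2I$ and $m_\infty^2=2C_Fg^2I$. Both contain the same integral
$I=\int d^3p\,(f_g+f_q)/[(2\pi)^3p]$ over the occupation numbers of the medium
\cite{BWY}. Therefore
\begin{equation}
  \Gamma_{q\to g}=\frac{2b}{9},\quad
  \Gamma_{g\to q}=\frac{b}{12},\quad
  \Gamma_{q\to\gamma}=\frac{\alpha e_q^2}{\alpha_s}\frac{b}{6},
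  \label{eq:conv}
\end{equation}
even out of chemical equilibrium. In equilibrium $I=T^2/8$ and
$\Gamma_{q\to\gamma}=\pi\alpha\alpha_se_q^2T^2\ell/3E$, the leading logarithm
of the rate used in Refs.~\cite{TGF,Qin}.

We will not use the explicit forms of $a$ and $b$ in the derivation. They may
be any nonnegative functions of energy, time, position and direction for which
the integrals below converge, and they may fluctuate from event to event.

Along one trajectory, define the moments
\begin{equation}
  \{M_i,\,a_i,\,b_i\}=\int dE\,E^{N-1}\{1,\,a,\,b\}\frac{dN_i}{dE}.
\end{equation}
For a spectrum that steepens with energy, they sample the region where it
falls like $E^{-N}$. Typical values are $N\approx7$ at RHIC and $N\approx5$ at
the LHC. A daughter parton carries $z^{N-1}$ times the weight of its parent,
and the drag reduces the weight of a quark at the relative rate $(N-1)b$. The
rate equations thus give
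\begin{align}
  \dot M_q&=-A_{qq}a_q+A_{qg}a_g-\nu b_q+\tfrac1{12}b_g,
  \label{eq:Mq}\\
  \dot M_g&=-A_{gg}a_g-\tfrac94\nu b_g
            +\sum_q\left(A_{gq}a_q+\tfrac29b_q\right),
  \label{eq:Mg}
\end{align}
where $\nu=N-1+2/9$ and
\begin{align}
  A_{qq}&=\int_0^1dz\,(1-z^{N-1})K_{qq},\nonumber\\
  A_{gg}&=\int_0^1dz\left[(z-z^{N-1})K_{gg}+3K_{qg}\right].
\end{align}
The numbers $A_{qg}$, $A_{gq}$ and $\kappa$ are the integrals
$\int_0^1dz\,z^{N-1}K$ of $K_{qg}$, $K_{gq}$ and $K_\gamma$. The $N$th moments
$B$ of bremsstrahlung photons and $C$ of conversion photons grow as
\begin{equation}
  \dot B=\frac{\alpha\kappa}{\alpha_s}\sum_qe_q^2a_q,\qquad
  \dot C=\frac{\alpha}{6\alpha_s}\sum_qe_q^2b_q .
  \label{eq:BC}
\end{equation}

These equations do not close, but we do not have to solve them. Consider the
combination
\begin{equation}
  U=\sum_q(e_q^2+\xi)M_q+\zeta M_g,
  \label{eq:U}
\end{equation}
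with the small constants
\begin{equation}
  \zeta=\frac{\frac43A_{qg}A_{qq}}{A_{qq}A_{gg}-6A_{qg}A_{gq}},\qquad
  \xi=\frac{A_{gq}}{A_{qq}}\,\zeta .
\end{equation}
They satisfy $\xi A_{qq}=\zeta A_{gq}$ and
$\zeta A_{gg}=(\frac43+6\xi)A_{qg}$. The first relation cancels the
flavor-blind radiative term in $\dot U$, and the second cancels the term in
$a_g$. Equations (\ref{eq:Mq}) and (\ref{eq:Mg}) then leave
\begin{equation}
  -\dot U=\sum_qe_q^2\left(A_{qq}a_q+\nu b_q\right)
          +\epsilon_q\sum_qb_q+\epsilon_gb_g,
  \label{eq:Udot}
\end{equation}
with $\epsilon_q=\nu\xi-\frac29\zeta$ and
$\epsilon_g=\frac94\nu\zeta-\frac19-\frac12\xi$. By Eq.~(\ref{eq:BC}), the
first sum is a fixed linear combination of $\dot B$ and $\dot C$. We integrate
over time and add all trajectories of direction $\phi$. This gives the sum
rule
\begin{equation}
  B(\phi)+\rho\,C(\phi)+X(\phi)=D\,\Delta(\phi),
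  \label{eq:sumrule}
\end{equation}
where $\Delta(\phi)=U_{\rm in}-U_{\rm out}(\phi)$ is the deficit of outgoing
partons and
\begin{equation}
  D=\frac{\alpha}{\alpha_s}\frac{\kappa}{A_{qq}},\qquad
  \rho=\frac{6\nu\kappa}{A_{qq}} .
\end{equation}
The term $X=X_q+X_g$ consists of $X_q=D\epsilon_q\int dt\sum_qb_q$ and
$X_g=D\epsilon_g\int dt\,b_g$, summed over the same trajectories. Equation
(\ref{eq:sumrule}) is exact for these rates, in every event and to all orders
in the number of splittings. The constant $D$ is the photon yield per unit of
$U$ lost by radiation, and $D/\rho$ is the corresponding yield for collisions.
If elastic processes are left out of the parton evolution, as in
Refs.~\cite{TGF,TGFH}, the same steps give $B=D\Delta$.

To bound $X$, suppose that at each energy $u$ and $\bar u$ make up at least a
third of the initial quarks, as they do in nuclear collisions. The combination
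$\sum_q(e_q^2-\frac29)\,dN_q/dE$ is then initially nonnegative. It stays so,
because it obeys a gain-loss equation from which the gluons cancel. Hence
$\sum_qe_q^2b_q\ge\frac29\sum_qb_q$, and
\begin{equation}
  \frac{|\overline{X_q}|+|\overline{X_g}|}{\rho\,\overline C}
  \le\chi\equiv\frac{9}{2\nu}\left(|\epsilon_q|+|\epsilon_g|\,y\right).
  \label{eq:chi}
\end{equation}
Here $y=\overline{\int dt\,b_g}\big/\overline{\int dt\sum_qb_q}$ is the mean
ratio of hard gluons to hard quarks inside the plasma.

The anisotropy now follows. Since $U_{\rm in}$ is isotropic, the definitions
$R=\overline{U_{\rm out}}/\overline{U_{\rm in}}$ and $v_k^q=v_k[U_{\rm out}]$
give
\begin{equation}
  v_k[\Delta]=-\frac{R\,v_k^q}{1-R}.
\end{equation}
We compare this with the harmonic of the jet-medium yield $J=B+C$ in two
steps, by way of $Z=B+\rho C$. Both $v_k[J]$ and $v_k[Z]$ are weighted means
of $v_k[B]$ and $v_k[C]$. With $s=\overline C/\overline B$,
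\begin{equation}
  v_k[Z]-v_k[J]=\frac{(\rho-1)\,s\,\left(v_k[C]-v_k[B]\right)}
                     {(1+s)(1+\rho s)},
  \label{eq:step1}
\end{equation}
and the denominator is at least $s(1+\sqrt\rho)^2$. Next we multiply
Eq.~(\ref{eq:sumrule}) by $\cos k(\phi-\Psi_k)-v_k[\Delta]$ and average. The
right side vanishes, so
\begin{equation}
  v_k[Z]-v_k[\Delta]=\sum_{i=q,g}\frac{\overline{X_i}}{\overline Z}
  \left(v_k[\Delta]-v_k[X_i]\right).
\end{equation}
Let $\delta_k$ be the largest difference between the $k$th harmonics of $B$,
$C$, $X_q$, $X_g$ and $\Delta$. Using $\overline Z\ge\rho\,\overline C$ and
Eq.~(\ref{eq:chi}), we obtain for $v_k^{\rm jm}=v_k[J]$
\begin{equation}
  \left|v_k^{\rm jm}+\frac{R\,v_k^q}{1-R}\right|
  \le\left(\frac{|\sqrt\rho-1|}{\sqrt\rho+1}+\chi\right)\delta_k .
  \label{eq:bound}
\end{equation}
This is the precise form of Eq.~(\ref{eq:main1}). It holds for any mixture of
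conversion and bremsstrahlung.

It remains to add the other hard sources. Let $N_0$ be the isotropic yield of
primary and fragmentation photons without a plasma. Let $F(\phi)$ be the part
of the fragmentation yield that quenching removes. The hard direct yield is
$N_\gamma=N_0+J-F$, and $R_\gamma=\overline{N_\gamma}/\overline{N_0}$. Thus
$\overline{N_\gamma}\,v_k^\gamma=\overline J\,v_k[J]-\overline F\,v_k[F]$ and
$\overline J-\overline F=(1-1/R_\gamma)\overline{N_\gamma}$. Together these
give
\begin{multline}
  v_k^\gamma=-\left(1-\frac1{R_\gamma}\right)\frac{R\,v_k^q}{1-R}
  +\frac{\overline J}{\overline{N_\gamma}}\left(v_k[J]-v_k[\Delta]\right)\\
  -\frac{\overline F}{\overline{N_\gamma}}\left(v_k[F]-v_k[\Delta]\right).
  \label{eq:total}
\end{multline}
The second term is controlled by Eq.~(\ref{eq:bound}). The third vanishes if
fragmentation weights the parton species as $U$ does, since then
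$F\propto\Delta$. At large $N$ both sets of weights are dominated by $e_q^2$,
so this term comes only from the difference between two small admixtures, of
gluons and of flavor-blind quarks. Dropping the two corrections gives
Eq.~(\ref{eq:main2}). The normalization of the fragmentation function does not
enter, and photons radiated before the quenching starts simply count as part
of $N_0$.

At this point the fireball has disappeared from the leading terms. It survives
only in corrections proportional to $\rho-1$, to $\chi$, and to the mismatch
of fragmentation weights. The usefulness of the result depends on these being
small.

\begin{table}
\caption{\label{tab:1} Moments of the splitting kernels and constants of the
sum rule (\ref{eq:sumrule}).}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $N=5$ & $N=7$ & $N=10$\\
\hline
$\kappa$            & 1.017    & 0.829    & 0.677\\
$A_{qq}$            & 22.0     & 28.7     & 37.0\\
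$A_{gg}$            & 48.7     & 64.4     & 83.7\\
$A_{qg}$            & 0.389    & 0.340    & 0.294\\
$A_{gq}$            & 1.63     & 1.24     & 0.97\\
$\zeta$             & 0.0107   & 0.0070   & 0.0047\\
$\epsilon_q$        & 0.0010   & 0.0003   & 0.0001\\
$\epsilon_g$        & $-0.010$ & $-0.013$ & $-0.014$\\
$\alpha_sD/\alpha$  & 0.0462   & 0.0289   & 0.0183\\
$\rho$              & 1.17     & 1.08     & 1.01\\
\end{tabular}
\end{ruledtabular}
\end{table}

To evaluate the constants, write
$\langle f\rangle=\pi^{-1}\int_0^1dz\,f/\sqrt w$, so that
$\langle z^j\rangle=4^{-j}\binom{2j}{j}$. Then
\begin{align}
  \kappa&=\frac{2\pi}{\sqrt3}\left\langle z^{N-1}(2-2z+z^2)\right\rangle,\\
  A_{qq}&=\frac{4\pi}{\sqrt3}
  \left\langle\frac{1-z^{N-1}}{1-z}\,(1+z^2)\,m(z)\right\rangle,
\end{align}
where $m^2=\frac14(1+z)^2+\frac7{36}(1-z)^2$. Since $m+\frac12(1+z)$ increases
from $7/6$ to 2, we have
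\begin{equation}
  \tfrac7{72}(1-z)^2\le m-\tfrac12(1+z)\le\tfrac16(1-z)^2 .
\end{equation}
This brackets $A_{qq}$ between averages of polynomials. For $N=7$ it gives
$28.47<A_{qq}<28.75$ and $1.076<\rho<1.088$. The other moments affect only the
small constants, and follow by expanding the square roots in
Eq.~(\ref{eq:kernels}). Table~\ref{tab:1} collects the results.

The table shows that $\rho$ is close to one at the relevant values of $N$.
This is a numerical property of QCD with three flavors and does not follow
from a symmetry. Even for $N\to\infty$, where $\kappa\to(\pi C_F/N)^{1/2}$ and
$A_{qq}\to4C_F(\pi C_AN)^{1/2}$, one finds $\rho\to3/4$. The gluon terms in
$\epsilon_g$ also nearly cancel, and all three columns satisfy
$\chi<0.002+0.011y$. For $y=1$ the factor multiplying $\delta_k$ in
Eq.~(\ref{eq:bound}) is below 0.06, 0.035 and 0.02 for $N=5$, 7 and 10. The
sum rule does not determine $\delta_k$, which is a difference of anisotropies
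that are individually of order several percent. Allowing $\delta_2=0.1$, the
jet-medium $v_2$ at $N=7$ is fixed to within $0.004$.

The same argument works at fixed $p_T$ when the spectra are power laws,
because only partons with $E\ge p_T$ contribute there. Suppose that in this
range $\int dt\,a\,dN_i/dE\propto E^{-N}$ and
$\int dt\,b\,dN_i/dE\propto E^{-N'}$. The time-integrated
Eqs.~(\ref{eq:Mq})--(\ref{eq:BC}) then hold for the spectra themselves, with
$\nu=N'-1+2/9$. The energy dependence of $a$ and $b$ suggests $N'=N+1/2$. This
gives $\rho=1.31$, 1.17 and 1.07, and the first term in the bracket of
Eq.~(\ref{eq:bound}) stays below 0.07.

The sign of $R_\gamma-1$, and with it the sign of $v_k^\gamma$, can also be
estimated without a fireball. A quark removed from the spectrum gives between
$D/\rho$ and $D$ jet-medium photons per unit $e_q^2$. It no longer gives the
$D_{\rm vac}$ photons it would have produced by fragmentation. The nonsinglet
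evolution equation is
$2\pi\,dD_{\rm vac}/d\ln\mu^2=\alpha p_\gamma-\alpha_s(\mu)\,p_qD_{\rm vac}$,
with
\begin{align}
  p_\gamma&=\frac{N^2+N+2}{N(N^2-1)},\nonumber\\
  p_q&=C_F\Bigg[2\sum_{j=1}^N\frac1j-\frac32-\frac1{N(N+1)}\Bigg].
\end{align}
Its asymptotic solution for one-loop running is
$D_{\rm vac}=\alpha p_\gamma/[\alpha_s(\mu)(\frac92+p_q)]$
\cite{Witten,Owens}. This is of order $\alpha/\alpha_s$, just like $D$. For
$N=5$, 7 and 10,
\begin{equation}
  \frac{D}{D_{\rm vac}}=\{1.48,\ 1.57,\ 1.66\}\,
  \frac{\alpha_s(\mu)}{\alpha_s},
  \label{eq:ratio}
\end{equation}
where $\mu\sim p_T$ and the denominator is the coupling in the medium. Take
$\alpha_s=0.27$, as fitted to pion suppression in Ref.~\cite{Qin}, and
$\alpha_s(10\,{\rm GeV})=0.18$. At $N=7$ the ratio $\overline J/\overline F$
of gain to loss then lies between about 0.97 and 1.05. A leading-logarithmic
estimate does not support this many digits. It does show that gain and loss
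are comparable at every centrality, and that the running coupling shifts the
balance toward a positive $v_k^\gamma$ as $p_T$ grows. This accounts for the
change of sign in Ref.~\cite{TGF} and for the near cancellation in
Ref.~\cite{TGFH}, although only qualitatively, since neither includes elastic
loss.

Several consequences can be tested. For illustration take $R=0.5$ and
$v_2^q=0.08$, values of the size seen for high-$p_T$ pions in midcentral
collisions. (A real analysis must correct pions for their gluon content and
momentum fraction.) Equation (\ref{eq:main1}) gives $v_2^{\rm jm}=-0.08$. This
is four times the value in Ref.~\cite{TGFH}, where the fragmentation photons,
which trace the quarks, also had an anisotropy of only 2\%. Nevertheless
Eq.~(\ref{eq:main2}) gives $|v_2^\gamma|<0.01$ for $0.9<R_\gamma<1.1$. The
null result at high $p_T$ \cite{PHENIX} is therefore no evidence against
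jet-medium photons. Conversely, a net signal of $-3\%$ to $-5\%$ would require
$R_\gamma=1.6$ to 2.7. Note that isospin and nuclear parton distributions
belong to the baseline $N_0$.

Within the stated corrections, all harmonics change sign together, where
$R_\gamma=1$. Away from that point $v_3^\gamma/v_2^\gamma=v_3^q/v_2^q$. The
hard sources can have a positive $v_2$ only if their yield is depleted. They
cannot supply both extra photons and a positive $v_2$ at 4--8 GeV/$c$, where
present models have difficulty \cite{PHENIX}. If isolated and jet-associated
photons are measured separately, as proposed in Ref.~\cite{TGF}, the test
becomes sharper. Counting each isolated photon with weight $\rho$ replaces $J$
by $Z$ and removes the error (\ref{eq:step1}) altogether.

We briefly consider effects beyond these rates, starting with formation times
comparable to the path length \cite{CHG}. In the harmonic approximation, and
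for any density profile, the induced gluon spectrum of a quark is
$(\alpha_s/\pi)P_{gq}(x)$ times a function of the single variable
$\lambda=x(1-x)E/[C_A(1-x)+C_Fx^2]$, where $P_{gq}$ is the vacuum splitting
function \cite{Arnold}. The same function, with $C_A=0$ in $\lambda$, gives
the photon spectrum. Let $\sigma(\lambda)$ be its derivative with respect to
the path length, and treat it as a rate of independent emissions. Equation
(\ref{eq:kernels}) corresponds to $\sigma\propto\lambda^{-1/2}$. We allow any
time-dependent $\sigma\ge0$ with $\sqrt\lambda\,\sigma$ nonincreasing. This
idealizes the formation time as a cutoff on hard emissions and ignores
oscillations of the exact rate.

For large $N$ only splittings with one soft daughter matter, and flavor
changes are negligible. Put $\lambda=\tau E/(NC_A)$. The weight $E^{N-1}$ of a
quark is lost at the relative rate
$(2\alpha_sC_F/\pi)\int d\tau\,\sigma\,(1-e^{-\tau})/\tau$. It is passed to
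photons at the relative rate
$(4\alpha e_q^2/9\pi N)\int d\tau\,\sigma\,e^{-4\tau/9}$. The ratio of the
second rate to the first is the collisional value $\alpha e_q^2/(6\alpha_sN)$
times the mean of
\begin{equation}
  h(\tau)=\frac{\tau e^{-4\tau/9}}{1-e^{-\tau}}
         =e^{\tau/18}\,\frac{\tau/2}{\sinh(\tau/2)}
\end{equation}
with weight $\sigma(1-e^{-\tau})/\tau$. The function $h$ is log-concave. It
starts at 1, stays below 1.02 and tends to zero, so it crosses $3/4$ at a
single point $\tau_0$. Direct integration gives
\begin{equation}
  \int_0^\infty d\tau\,\tau^{-3/2}(1-e^{-\tau})\left(h-\tfrac34\right)=0 .
\end{equation}
Inserting $\sqrt\tau\,\sigma$ makes this integral nonnegative, because that
factor minus its value at $\tau_0$ has the same sign as $h-\frac34$. The mean
of $h$ thus lies between $3/4$ and 1.02 at all times and energies. Every
emission can then be divided between two sources with these extreme yields.
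Equation (\ref{eq:step1}) applies to that pair with $\rho=1.36$, and the error
is less than 0.08 times the difference of their harmonics.

The constants under the logarithms are a further uncertainty, and they are not
small at realistic couplings. To gauge their effect, we double or halve all
three rates in Eq.~(\ref{eq:conv}) and repeat the derivation. At $N=7$ and
$y=1$ the factor in Eq.~(\ref{eq:bound}) grows, but stays below 0.25. We have
not bounded the effects of jet deflection, of emissions with energy near $T$,
of the medium response, or of the interplay with the virtuality-ordered shower
\cite{Renk}. A clear violation of Eq.~(\ref{eq:main2}) at high $p_T$ would
point to such effects or to a new source, since no change of geometry or flow
affects the sum rule.

In summary, we have derived a sum rule that determines the anisotropy of
jet-medium photons from the suppression and anisotropy of quarks. It covers
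all harmonics and any fireball, with an explicit error bound within
leading-logarithmic kinetic theory. It turns the inverse optical mechanism of
Ref.~\cite{TGF} into a quantitative prediction: the jet-medium $v_2$ is
negative, and as large as the quark $v_2$ when $R=1/2$. The net asymmetry of
hard direct photons is set by the modification of their yield. A joint
measurement of the yields and harmonics of photons and hadrons at RHIC or the
LHC can test this relation without a model of the fireball.

\begin{thebibliography}{99}

\bibitem{FMS} R.~J.~Fries, B.~M\"uller and D.~K.~Srivastava,
Phys.\ Rev.\ Lett.\ {\bf 90}, 132301 (2003).

\bibitem{Zakharov} B.~G.~Zakharov, JETP Lett.\ {\bf 80}, 1 (2004).

\bibitem{TGJM} S.~Turbide, C.~Gale, S.~Jeon and G.~D.~Moore,
Phys.\ Rev.\ C {\bf 72}, 014906 (2005).

\bibitem{Yazdi} R.~Modarresi Yazdi, S.~Shi, C.~Gale and S.~Jeon,
arXiv:2207.12513.

\bibitem{Owens} J.~F.~Owens, Rev.\ Mod.\ Phys.\ {\bf 59}, 465 (1987).

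\bibitem{Arleo} F.~Arleo, JHEP {\bf 09}, 015 (2006).

\bibitem{TGF} S.~Turbide, C.~Gale and R.~J.~Fries,
Phys.\ Rev.\ Lett.\ {\bf 96}, 032303 (2006), hep-ph/0508201.

\bibitem{TGFH} S.~Turbide, C.~Gale, E.~Frodermann and U.~Heinz,
Phys.\ Rev.\ C {\bf 77}, 024909 (2008), arXiv:0712.0732.

\bibitem{LiuFries} W.~Liu and R.~J.~Fries,
Phys.\ Rev.\ C {\bf 77}, 054902 (2008), arXiv:0801.0453.

\bibitem{Qin} G.-Y.~Qin, J.~Ruppert, C.~Gale, S.~Jeon and G.~D.~Moore,
Phys.\ Rev.\ C {\bf 80}, 054909 (2009), arXiv:0906.3280.

\bibitem{Monnai} A.~Monnai, arXiv:2612.01016, and references therein.

\bibitem{PHENIX} N.~J.~Abdulameer {\it et al.} (PHENIX Collaboration),
arXiv:2504.02955.

\bibitem{Kramers} H.~A.~Kramers, Phil.\ Mag.\ {\bf 46}, 836 (1923).

\bibitem{BDMS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller and D.~Schiff,
JHEP {\bf 09}, 033 (2001).

\bibitem{JiaLacey} J.~Jia and R.~Lacey, arXiv:0806.1225.

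\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe,
JHEP {\bf 06}, 030 (2002).

\bibitem{MTS} Y.~Mehtar-Tani and S.~Schlichting,
JHEP {\bf 09}, 144 (2018), arXiv:1807.06181, Eqs.~(2.2) and (2.9)--(2.12).

\bibitem{Bjorken} J.~D.~Bjorken, FERMILAB-PUB-82-059-THY (1982).

\bibitem{GMT} J.~Ghiglieri, G.~D.~Moore and D.~Teaney,
JHEP {\bf 03}, 095 (2016), arXiv:1509.07773.

\bibitem{BWY} J.-P.~Blaizot, B.~Wu and L.~Yan,
Nucl.\ Phys.\ A {\bf 930}, 139 (2014).

\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B {\bf 120}, 189 (1977).

\bibitem{CHG} S.~Caron-Huot and C.~Gale,
Phys.\ Rev.\ C {\bf 82}, 064902 (2010).

\bibitem{Arnold} P.~Arnold, Phys.\ Rev.\ D {\bf 79}, 065025 (2009),
arXiv:0808.2767, Eqs.~(1.2), (1.4) and (1.5).

\bibitem{Renk} T.~Renk, arXiv:1304.7598.

\end{thebibliography}

\end{document}
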